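\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\title[Linearity of cohomology jump loci]{Linearity of cohomology jump loci of vector bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
By a theorem of Nadel, the moduli space of stable vector bundles with vanishing Chern classes on a compact K\"ahler manifold is locally a quadratic cone. Wang proved that the locus where a cohomology group keeps its dimension is a linear section of this cone, non-reduced structure included. We give a short proof. The harmonic forms span a subcomplex of the deformed Dolbeault complex, and the Hodge theorem for the undeformed bundle is enough to identify this subcomplex with the minimal complex defining the jump loci.
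\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a compact K\"ahler manifold. The model for results on cohomology jump loci is the following theorem about line bundles.

\begin{thm}[Green--Lazarsfeld, \cite{gl}]
Every irreducible component of $\{L\in\Pic^0(X)\mid \dim H^i(X,L)\geq k\}$ is a translate of a subtorus.
\end{thm}

Wang \cite{w} found its counterpart in higher rank. Write $\mathcal M$ for the moduli space of stable bundles of rank $r$ with vanishing Chern classes. Write $\Sigma^i_k(X)\subset\mathcal M$ for the analytic subspace on which the $i$-th cohomology has dimension at least $k$; its ideal is recalled in the second section. Neither space is assumed to be reduced.

Fix a point $P\in\mathcal M$, corresponding to a bundle $E$. Nadel's exponential map \cite{n} identifies a neighborhood $U$ of $P$ with a neighborhood $U'$ of the origin in the cone $C\subset H^1(X,\End E)$ with equations $\phi\cup\phi=0$. Our purpose is to give a short proof of the main theorem of \cite{w}.

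\begin{thm}[Wang]\label{linear}
Let $k=\dim H^i(X,E)$, and let $H$ be the linear subspace
$$\{\phi\in H^1(X,\End E)\mid \phi\cup H^{i-1}(X,E)=0,\ \phi\cup H^i(X,E)=0\}.$$
If $U$ is small enough, the isomorphism $U\cong U'$ identifies the analytic spaces $\Sigma^i_k(X)\cap U$ and $H\cap U'$.
\end{thm}

\begin{remark}
The condition on $k$ is the standing assumption of \cite[Section 3]{w}, and it cannot be dropped. For larger $k$ the locus misses $P$. For smaller $k$ it need not be linear: if $X=Y\times Y$ with $Y$ a curve of genus two, the K\"unneth formula shows that near $\mathcal O_X$ the set $\Sigma^1_1(X)$ is the union of $\Pic^0(Y)\times 0$ and $0\times\Pic^0(Y)$. Our proof does determine the ideal of $\Sigma^i_k(X)$ for every $k$; see formula \eqref{allk}. A description for every $k$ was first given by Budur and Wang \cite[Theorem 1.3]{bw}.
\end{remark}

Since $H\cap C$ is cut out of $H$ by quadrics, which vanish identically when $r=1$, one recovers the following result of \cite{ma} and \cite{w}.

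\begin{corollary}
At a point of $\Sigma^i_k(X)\setminus\Sigma^i_{k+1}(X)$, the germ of $\Sigma^i_k(X)$ is quadratic. If $r=1$, it is smooth.
\end{corollary}

The proof runs as follows. The jump loci are defined by minors of a complex $F^\bullet$ of free modules, whose differentials may be assumed to vanish at $P$. Over an infinitesimal neighborhood of $P$, the Dolbeault complex also consists of free modules, so it admits a homotopy equivalence to $F^\bullet$. We restrict this map to the subcomplex of harmonic forms. At $P$ the restriction is invertible by the Hodge theorem, and therefore it is invertible on the whole infinitesimal neighborhood. The differential of the harmonic subcomplex is linear in $\phi$, and the theorem follows.

No cohomology group of a deformed bundle has to be computed, and no class has to be extended order by order. This is where the proof differs from the earlier ones. In \cite{w}, membership in the jump locus is first translated into freeness of a cohomology module over an Artinian ring. Freeness is then analyzed by induction on the length of the ring, through extension classes and boundary maps. We need neither step. Budur and Wang \cite{bw} attach cohomology jump functors to differential graded Lie algebra pairs, prove that these are homotopy invariant and describe the jump loci, and apply formality. None of this theory is used here, although it also covers twists by $\Omega^p_X$ and local systems, which we do not treat. Cao, Deng, Hacon and P\u aun \cite[Section 2]{cdhp} give a direct approach through the $\partial\bar\partial$-lemma. They prove that along a line in $C$, a class which extends to first order extends to every order. Lines do not detect the nilpotents of $\mathcal O_C$, so the equality of analytic spaces in Theorem \ref{linear} requires more than that statement.

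The ingredients we use are known, and only the shortcut that joins them is claimed here. The product rule for harmonic forms, Lemma \ref{harmonic}, comes from \cite{n}, \cite{gl} and \cite[Lemma 3.6]{w}; we include a proof. The subcomplex of harmonic forms was used in rank one, over a smooth base, by Green and Lazarsfeld \cite[Section 3]{gl}; see also \cite{ps}. Comparing minimal complexes by Nakayama's lemma is classical, and it is applied to jump ideals in \cite[Section 2]{bw}.

Throughout, $X$ is connected and carries a fixed K\"ahler metric. For a Hermitian holomorphic bundle $V$, we write $\mathcal A^{0,q}(V)$ for the space of smooth $V$-valued $(0,q)$-forms on $X$, and $\mathcal H^{0,q}(V)$ for the subspace of $\bar\partial$-harmonic forms.

\section{Cohomology jump loci and minimal complexes}
This section contains the definitions and two standard facts, which hold for any family of vector bundles.

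Let $(R,\mm)$ be the local ring of an analytic space at a point. By a \textbf{free complex} we mean a right bounded complex $(F^\bullet,d)$ of free $R$-modules of finite ranks $l_j$. Let $I_a(d^j)$ be the ideal generated by the $a\times a$ minors of $d^j$. It is $R$ for $a\leq0$, and it is zero when $a$ exceeds $l_j$ or $l_{j+1}$. As in \cite{w}, the \textbf{cohomology jump ideals} are
\begin{equation}\label{jump}
J^i_k(F^\bullet)=\bigcap_{a+b=l_i-k+2}\bigl(I_a(d^{i-1})+I_b(d^i)\bigr).
\end{equation}
Only the finitely many terms with $a,b\geq1$ matter. A free complex is \textbf{minimal} if its differentials vanish modulo $\mm$.

\begin{lemma}\label{minimal}
Every free complex is homotopy equivalent to a minimal one with the same jump ideals.
\end{lemma}
\begin{proof}
If $d^j$ is nonzero modulo $\mm$, choose $e\in F^j$ and a linear form $\lambda\colon F^{j+1}\to R$ with $\lambda(d^je)=1$. The decompositions
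$$F^j=Re\oplus\ker(\lambda d^j),\qquad F^{j+1}=R\,d^je\oplus\ker\lambda$$
split off the contractible complex $R\xrightarrow{1}R$. Removing it does not change \eqref{jump}, because $I_a(1\oplus\sigma)=I_{a-1}(\sigma)$ and zero rows or columns do not affect ideals of minors. Repeat this, working down from the top degree. Each term is altered only finitely many times, since its rank drops each time.
\end{proof}

Now let $\mathcal E$ be a universal bundle on $X\times U$, let $p\colon X\times U\to U$ be the projection, and put $R=\mathcal O_{\mathcal M,P}$. By Grauert's direct image theorem, the stalk of $\mathbf Rp_*\mathcal E$ at $P$ is represented by a free complex $F^\bullet$. By definition, the \textbf{cohomology jump locus} $\Sigma^i_k(X)$ is given by a coherent ideal sheaf whose stalk at $P$ is $J^i_k(F^\bullet)$. By Lemma \ref{minimal}, we may and will take $F^\bullet$ to be minimal.

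The second fact is base change. For $A=R/\mm^n$, let $E_A$ be the restriction of $\mathcal E$ to $X\times\Spec A$, viewed as a sheaf on $X$. Then
\begin{equation}\label{bc}
F^\bullet\otimes_RA\cong\mathbf R\Gamma(X,E_A)
\end{equation}
in the derived category of $A$-modules; compare \cite[\S5]{m} and \cite[Chapter III]{bs}. We recall the reason. The sheaf $\mathcal G$ of germs of sections of $\mathcal E$ along $X\times\{P\}$ is flat over $R$, and $F^\bullet\cong\mathbf R\Gamma(X,\mathcal G)$ because $p$ is proper. The natural map $F^\bullet\otimes_RN\to\mathbf R\Gamma(X,\mathcal G\otimes_RN)$ is thus an isomorphism when $N$ is free of finite rank. As $X$ has finite cohomological dimension, a free resolution extends this to every finitely generated $N$. For $N=A$ the map is $A$-linear, and it gives \eqref{bc}.

\section{Deformation of flat vector bundles}
A stable bundle with vanishing Chern classes has a Hermitian metric whose Chern connection $\partial+\bar\partial$ is flat \cite{uy,k}. We fix such a metric on $E$, and give $\End E$ the induced flat metric. Choose a basis $\{\psi_\nu\}$ of $\mathcal H^{0,1}(\End E)\cong H^1(X,\End E)$, with dual coordinates $x_\nu$, and put
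$$\zeta=\sum_\nu x_\nu\psi_\nu .$$
The cone $C$ is the analytic subspace defined by the components of
$$\sum_{\mu,\nu}x_\mu x_\nu\,[\psi_\mu]\cup[\psi_\nu]\in H^2(X,\End E).$$
The isomorphism to which Theorem \ref{linear} refers is the following.

\begin{thm}[Nadel, \cite{n}]
Near the origin of $C$, the operator $\bar\partial+\zeta$ on the smooth bundle underlying $E$ defines the Kuranishi family of $E$. Its classifying map is an isomorphism from a neighborhood $U'$ of $0$ in $C$ to a neighborhood $U$ of $P$ in $\mathcal M$.
\end{thm}

We use it to identify $R$ with $\mathcal O_{C,0}$, and $\mathcal E$ with the family $\bar\partial+\zeta$. We shall compare $F^\bullet$ with
$$K^\bullet=H^\bullet(X,E)\otimes_\CC R,\qquad \delta(\xi\otimes f)=\sum_\nu([\psi_\nu]\cup\xi)\otimes x_\nu f .$$
The equations of $C$ give $\delta^2=0$, so $(K^\bullet,\delta)$ is a free complex.

\begin{lemma}\label{harmonic}
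If $\psi\in\mathcal H^{0,1}(\End E)$ and $\xi\in\mathcal H^{0,q}(E)$, then $\psi\wedge\xi\in\mathcal H^{0,q+1}(E)$.
\end{lemma}
\begin{proof}
For a flat Hermitian bundle, the K\"ahler identities give $\Delta_{\bar\partial}=\Delta_\partial$. On $(0,q)$-forms this operator equals $\partial^*\partial$, so such a form is harmonic exactly when it is $\partial$-closed. Now $\partial(\psi\wedge\xi)=\partial\psi\wedge\xi-\psi\wedge\partial\xi=0$.
\end{proof}

\begin{prop}\label{main}
Let $A=R/\mm^n$ with $n\geq1$. Then $K^\bullet\otimes_RA$ and $F^\bullet\otimes_RA$ are isomorphic as complexes of $A$-modules.
\end{prop}
\begin{proof}
Restricting the family to $\Spec A$ replaces each $x_\nu$ by its class in $A$. Hence $E_A$ is the smooth bundle $E\otimes_\CC A$ on $X$, of finite rank, with the holomorphic structure $\bar\partial+\zeta$. By Dolbeault's theorem, $\mathbf R\Gamma(X,E_A)$ is represented by the bounded complex of free $A$-modules
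$$D^\bullet=\bigl(\mathcal A^{0,\bullet}(E)\otimes_\CC A,\ \bar\partial+\zeta\bigr).$$
By Lemma \ref{harmonic}, $\mathcal H^{0,\bullet}(E)\otimes_\CC A$ is a subcomplex of $D^\bullet$, with differential $\zeta$. Sending each harmonic form to its class identifies it with $K^\bullet\otimes_RA$.

Right bounded complexes of projective modules, of any rank, are homotopy equivalent if they are isomorphic in the derived category \cite[\S10.4]{we}. So \eqref{bc} gives a homotopy equivalence
$$g\colon D^\bullet\longrightarrow F^\bullet\otimes_RA.$$
Modulo $\mm$, it becomes a homotopy equivalence from $(\mathcal A^{0,\bullet}(E),\bar\partial)$ to $F^\bullet\otimes_R\CC$. The latter complex has zero differential, by minimality. By the Hodge theorem, the reduction of $g$ therefore maps $\mathcal H^{0,q}(E)$ bijectively onto $F^q\otimes_R\CC$ for every $q$.

Thus the restriction of $g$ to $K^\bullet\otimes_RA$ is a chain map which, in each degree, is a square matrix with determinant nonzero modulo $\mm$. Since $A$ is local, it is an isomorphism.
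\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
By Proposition \ref{main}, $F^j$ and $K^j$ have the same rank, and
$$I_a(d^j)+\mm^n=I_a(\delta^j)+\mm^n\qquad\text{for all }a,\ j\text{ and }n\geq1.$$
By Krull's intersection theorem, $I=\bigcap_n(I+\mm^n)$ for every ideal $I$ of the Noetherian local ring $R$. Hence $I_a(d^j)=I_a(\delta^j)$, and \eqref{jump} gives
\begin{equation}\label{allk}
J^i_k(F^\bullet)=J^i_k(K^\bullet)\qquad\text{for all }i\text{ and }k.
\end{equation}

Now take $k=\dim H^i(X,E)$, which is the rank of $K^i$. Then \eqref{jump} runs over $a+b=2$, and only $a=b=1$ contributes. So the ideal of $\Sigma^i_k(X)$ in $R$ is $I_1(\delta^{i-1})+I_1(\delta^i)$. It is generated by the matrix entries of $\delta^{i-1}$ and $\delta^i$, that is, by the linear forms
$$\phi\longmapsto\lambda(\phi\cup\xi),\qquad \xi\in H^j(X,E),\quad\lambda\in H^{j+1}(X,E)^\vee,\quad j\in\{i-1,i\}.$$
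These are the equations of $H$. The coherent ideal sheaves of $\Sigma^i_k(X)\cap U$ and $H\cap U'$ thus have the same stalk at the origin, and so they coincide after $U$ and $U'$ are shrunk.
\end{proof}

\end{document}
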